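\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\de}{\partial}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\step}[2]{\smallskip\noindent #1. \textit{#2}:}

\begin{document}

\title[Analyticity and Optimal Smoothing for Active Particles]{Analyticity and Optimal Smoothing for a Model of Active Particles with Angle-Averaged Diffusions}
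\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a nonlocal degenerate parabolic equation for self-propelled particles with size exclusion. Its weak solutions are known to be smooth for positive times unless the initial density is identically one. We prove that they are real analytic in time, space and angle, and we bound all their derivatives pointwise, with constants depending neither on the solution nor on the time horizon. The initial datum enters only through an explicit length, which is exponentially small at short times inside a jammed region. For every initial density, and at every sufficiently crowded point up to time one, the bounds on the space and angle derivatives are attained up to constants. The time scale and the factorial growth in space are optimal too. The angle-averaged density has three spatial derivatives bounded uniformly over all solutions, and no more. For P\'eclet numbers below two, all derivatives decay exponentially in time.
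\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the smoothing effect of the equation
\begin{equation}\label{eq:main}
\de_t f+\beta\dv\big((1-\rho)f\e(\theta)\big)=\dv\big((1-\rho)\nabla f+f\nabla\rho\big)+\de_\theta^2 f
\end{equation}
for a density $f(t,x,\theta)\ge0$, where $x\in\TT^2$, $\theta\in\TT=\RR/2\pi\ZZ$ and $\e(\theta)=(\cos\theta,\sin\theta)$. The operators $\nabla$, $\dv$, $\Delta$ act on $x$. The \emph{angle-averaged density} and the \emph{polarisation} are
\[
\rho=\int_\TT f\d\theta,\qquad \p=(p_1,p_2)=\int_\TT f\,\e(\theta)\d\theta .
\]
The P\'eclet number $\beta\in\RR$ is arbitrary. The equation studied in \cite{AS,S} is the case $\beta=1$.

\smallskip
\noindent\textbf{Background.} Equation \eqref{eq:main} was obtained formally in \cite{BBES} from a lattice gas of self-propelled particles which can only jump to empty sites. Accordingly, the spatial diffusivity is the density of vacancies $1-\rho$. Inside a region where $\rho=1$ initially, nothing moves until vacancies arrive from outside. The rate of smoothing should therefore vary greatly from point to point, and our aim is to determine it.

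\smallskip
\noindent\textbf{Literature review.} Burger and Schulz \cite{BS} constructed global weak solutions. Building on their work with Guerand on a non-degenerate model \cite{AGS}, Alasio and Schulz \cite{AS} proved that weak solutions are $C^\infty$ for $t>0$ if $\rho_0<1$ a.e.~and $h(1-\rho_0)\in L^2$ for a suitable function $h$ blowing up at zero. They also proved uniqueness under stronger assumptions. Recently, Schulz \cite{S} obtained smoothness whenever $\rho_0\not\equiv1$, by means of the bound
\begin{equation}\label{eq:schulz}
1-\rho\ge C^{-1}\|1-\rho_0\|_{L^1}\,e^{-C(T+t^{-10})}\qquad\text{on }(t,T)\times\TT^2 .
\end{equation}
To our knowledge this is the strongest regularity result available. It gives no rates for the derivatives, and it leaves open whether the equation degenerates as $t\to\infty$ and whether solutions converge to a stationary state.

\smallskip
\noindent\textbf{Novelty.} We prove that solutions are real analytic in $(t,x,\theta)$ under the same assumption $\rho_0\not\equiv1$, which cannot be dropped. The main point is the form of the estimates. Each space derivative at $(t,x)$ costs a factor $1/\ell(t,x)$, where
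\[
\ell(t,x)^2=\min\Big\{1,\ \int_0^t\big(e^{s\Delta}(1-\rho_0)\big)(x)\d s\Big\}.
\]
For $t\le1$, each angle derivative costs $t^{-1/2}$ and each time derivative costs $t^{-2}$. All constants depend only on $\beta$, and we show that none of the three scales can be improved. In the course of the proof we replace \eqref{eq:schulz} by a two-sided bound which is uniform in time. For $|\beta|<2$, and so for the equation of \cite{AS,S}, we also obtain exponential convergence to the constant state in analytic norms.

\smallskip
\noindent\textbf{Approach.} We compare $1-\rho$ with a solution of the heat equation, using explicit barriers. Sharp comparisons of this type for diffusions with bounded drift go back to \cite{QZ,QRZ}. We then write the equation in the non-divergence form exploited in \cite{AS}, and work on cylinders whose height is measured by the clock $\int(1-\rho)\d t$. This is an instance of intrinsic scaling \cite{DB}. On these cylinders we do not control the coefficients in time, so we use the Schauder estimate of Brandt \cite{Br}, which needs regularity in space only. Analyticity in each of the variables $t,x_1,x_2$ follows from the classical device of shrinking the domain with the order of the derivative \cite{MN,Fr}. An argument of Bernstein \cite{Be} turns separate analyticity into joint analyticity.

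\smallskip
\noindent\textbf{Structure of the paper.} Definitions and linear tools are collected in \S\ref{sec:setup}, and the results are stated in \S\ref{sec:results}. The comparison with the heat flow occupies \S\ref{sec:parab}, and the derivative estimates are in \S\ref{sec:deriv}. We prove the upper bounds in \S\ref{sec:analytic} and their optimality in \S\ref{sec:optimal}. Two technical lemmas are proved in Appendix \ref{sec:app}.

\section{Set-up}\label{sec:setup}

\subsection{Notations}
Functions on $\TT^2$ are identified with periodic functions on $\RR^2$. We write $z=(t,x)$ and
\[
\hat t=\min\{t,1\},\qquad u=1-\rho,\qquad G(t,x)=(4\pi t)^{-1}e^{-|x|^2/4t}.
\]
Balls $B_h(x)$ are closed and $Q_h(z)=[t-h^2,t]\times B_h(x)$; the centre is omitted when it is the origin. Unless otherwise indicated, \emph{positive constants $C,c$ depend only on $\beta$}, and $A\asymp B$ means $cB\le A\le CB$.

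For $\gamma\in\{0,\frac12,\frac32,\frac52\}$ we use the scaled H\"older norms
\[
\|g\|_{\gamma;x,h}=\|g(x+h\,\cdot)\|_{C^\gamma(B_1)},
\]
which are nondecreasing in $h$. With $x,h$ fixed, the usual product and interpolation inequalities read
\begin{equation}\label{eq:holder}
\|gw\|_\gamma\le C\big(\|g\|_\gamma\|w\|_0+\|g\|_0\|w\|_\gamma\big),\qquad \|g\|_\gamma\le C\|g\|_0^{1-2\gamma/5}\|g\|_{5/2}^{2\gamma/5}.
\end{equation}

\subsection{Notion of solution}
A datum $f_0\ge0$ is \emph{admissible} if $f_0\in L^q(\TT^3)$ for some $q>1$ and $\rho_0=\int_\TT f_0\d\theta\le1$ a.e. We put $u_0=1-\rho_0$, and denote by $\bar f$ the mean of $f_0$ over $\TT^3$.

\begin{definition}[Weak solution]
Let $0<T\le\infty$. A \emph{weak solution} on $(0,T)$ with datum $f_0$ is a distributional solution $f\ge0$ of \eqref{eq:main} such that $\rho\le1$, $f(t)\to f_0$ in distributions as $t\to0$, and, on bounded time intervals,
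\[
f\in L^3,\qquad \nabla\sqrt u,\quad \sqrt u\,\nabla\sqrt f,\quad \de_\theta\sqrt f\ \in L^2 .
\]
\end{definition}

The weak solutions of \cite{AS,BS,S} have these properties. By \cite[Theorem 1]{BS}, a weak solution exists for every $\beta$, every finite $T$ and every admissible datum. We shall not need uniqueness.

We work with the angular Fourier modes
\[
F_k=\int_\TT fe^{-ik\theta}\d\theta,\qquad \bb_k=\beta\int_\TT f\,\e(\theta)e^{-ik\theta}\d\theta\qquad(k\in\ZZ).
\]
Thus $|F_k|\le1$, $|\bb_k|\le|\beta|$, $F_1=p_1-ip_2$ and $\bb_0=\beta\p$. The components of $\bb_k$ are fixed linear combinations of $F_{k-1}$ and $F_{k+1}$. Equation \eqref{eq:main} gives
\begin{align}
\de_tu-\Delta u&=\dv(u\bb_0),\label{eq:u}\\
\de_tF_k+k^2F_k&=\dv(u\nabla F_k-F_k\nabla u-u\bb_k).\label{eq:Fdiv}
\end{align}
In particular $u\in L^2_tH^1_x\cap C_tL^2_x$ on bounded time intervals, $u(0)=u_0$, and $\int u\d x$ is conserved. For smooth solutions, \eqref{eq:Fdiv} becomes
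\begin{equation}\label{eq:F}
(\de_t+k^2-u\Delta)F_k=-F_k\Delta u-\dv(u\bb_k).
\end{equation}

\subsection{Technical results used in the paper}
The first lemma is a special case of Brandt's interior estimate \cite{Br}; see also \cite{Kn}. Its constant does not involve any modulus of continuity in time.

\begin{lemma}[Schauder estimate]\label{lem:brandt}
Let $g,A,R$ be smooth on $Q_1$ and $\de_tg-A\Delta g=R$. Suppose that $A\ge K^{-1}$ and $\sup_s\|A(s)\|_{C^{1/2}(B_1)}\le K$. Then
\[
\|g(0)\|_{C^{5/2}(B_{1/2})}\le C_K\sup_{-1\le s\le0}\big(\|g(s)\|_{C^0(B_1)}+\|R(s)\|_{C^{1/2}(B_1)}\big).
\]
\end{lemma}

The next two lemmas are proved in Appendix \ref{sec:app}.

\begin{lemma}[Heat equation with a source in divergence form]\label{lem:heat}
Let $w,H$ be smooth on $Q_1$ with $\de_tw-\Delta w=\dv H$, and let $\|\cdot\|$ be the supremum norm on $Q_1$. Then:
\begin{itemize}
\item[(i)] $\|w(0)\|_{C^{1/2}(B_{1/2})}\le C(\|w\|+\|H\|)$;
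\item[(ii)] $|\de_tw(0,0)|\le C(\|w\|+\|H\|+\|\de_tH\|)$;
\item[(iii)] if $0<\delta\le1$ and $\|\nabla^jH\|\le M\delta^{-j}$ for $0\le j\le3$, then, at $(0,0)$,
\[
|\nabla w|\le C\big(\|w\|+M\log(e/\delta)\big),\qquad|\nabla^nw|\le C\big(\|w\|+M\delta^{1-n}\big)\quad(n=2,3).
\]
\end{itemize}
\end{lemma}

\begin{lemma}[Separate and joint analyticity]\label{lem:bernstein}
Let $g$ be smooth on $[-1,1]^3$, with $|\de_i^ng|\le4^{-n}n!$ for $i=1,2,3$ and all $n\ge0$, and with $|g|\le\delta$. Then $|\de^\alpha g|\le C^{1+|\alpha|}\alpha!\,\delta^{1/4}$ on $[-1,1]^3$ for every multi-index $\alpha$.
\end{lemma}

\section{Main Results}\label{sec:results}

\subsection{Statements of Main Results}
Given $\rho_0\not\equiv1$, define
\begin{equation}\label{eq:defs}
U(t)=e^{t\Delta}u_0,\qquad L=\log\frac eU,\qquad\tau(t,x)=\int_0^tU(s,x)\d s,\qquad\ell=\min\{1,\sqrt\tau\}.
\end{equation}
These functions depend only on $\rho_0$, and $0<U\le1$ for $t>0$.

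\begin{thm}[Analyticity for positive times]\label{thm:analytic}
Let $f$ be a weak solution of \eqref{eq:main} with an admissible datum such that $\rho_0\not\equiv1$. Then $f$ is real analytic on $(0,T)\times\TT^3$ and entire in $\theta$. There is $C$, depending only on $\beta$, such that at every point
\begin{equation}\label{eq:twosided}
C^{-1}U\le1-\rho\le CU
\end{equation}
and, for all $j,q\ge0$ and all multi-indices $\alpha$,
\begin{align}
|\de_t^j\de_x^\alpha\de_\theta^qf|&\le C^{1+j+|\alpha|+q}\,j!\,\alpha!\,q!\ \hat t^{-2j}\,\ell(t,x)^{-|\alpha|}\,\hat t^{-(q+1)/2},\label{eq:estf}\\
|\de_t^j\de_x^\alpha\p|+\frac{|\de_t^j\de_x^\alpha(1-\rho)|}{1-\rho}&\le C^{1+j+|\alpha|}\,j!\,\alpha!\ \hat t^{-2j}\,\ell(t,x)^{-|\alpha|}.\label{eq:estp}
\end{align}
If $|\beta|<2$, then \eqref{eq:estf} holds for $f-\bar f$ with an extra factor $e^{-ct}$ on the right, where $c=c(\beta)>0$.
\end{thm}

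If $\rho_0\equiv1$, conservation of mass gives $\rho\equiv1$ and $f=e^{t\de_\theta^2}f_0$, so there is no smoothing in $x$.

\begin{rem}[The length $\ell$]
Let $t\le1$. If $\rho_0\equiv1-\varepsilon$, then $\ell=\sqrt{\varepsilon t}$. If $\rho_0=1$ on $B_d(x)$, then $\ell(t,x)\le e^{-d^2/8t}$. Wherever $U\asymp1$ one has $\ell\asymp\sqrt t$, however large the jammed region is elsewhere.
\end{rem}

\begin{rem}[Two consequences]
First, \eqref{eq:twosided} improves \eqref{eq:schulz} to
\[
1-\rho\ge c\,\|1-\rho_0\|_{L^1}\,\hat t^{-1}e^{-\pi^2/2t}\qquad\text{for all }t>0 .
\]
Concentrating $u_0$ near a point shows that this is optimal up to the value of $c$. In particular, the equation does not degenerate as $t\to\infty$, whatever $\beta$ is.

Second, two solutions as in Theorem \ref{thm:analytic} which agree on a nonempty open subset of $\TT^3$ at one time $t_0>0$ agree at all times, and so have the same datum. Indeed, they agree on $\{t_0\}\times\TT^3$ by analyticity, and \eqref{eq:main} determines all their time derivatives there.
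\end{rem}

The density itself is much less sensitive to the degeneracy than $f$.

\begin{thm}[Uniform regularity of the density]\label{thm:density}
Under the assumptions of Theorem \ref{thm:analytic},
\[
|\nabla\rho|\le CUL\,\hat t^{-1/2},\qquad|\nabla^2\rho|\le C\sqrt U L\,\hat t^{-1},\qquad|\nabla^3\rho|\le C\,\hat t^{-2}.
\]
In particular $\|\rho(t)\|_{C^3(\TT^2)}\le C\hat t^{-2}$, with $C$ depending only on $\beta$.
\end{thm}

Our last theorem says in what sense these estimates are optimal. Here we take $T>1$.

\begin{thm}[Optimality]\label{thm:optimal}\leavevmode
\begin{itemize}
\item[(i)] For all $\alpha,q$ there are $\eta,c_0>0$, depending only on $\alpha,q,\beta$, with the following property. Let $\rho_0:\TT^2\to[0,1]$ be measurable, $\rho_0\not\equiv1$, and let $0<t\le1$ and $U(t,x)\le\eta$. Then there is a bounded admissible datum with density $\rho_0$ all of whose weak solutions satisfy
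\[
\sup_\theta|\de_x^\alpha\de_\theta^qf(t,x,\theta)|\ge c_0\,\ell(t,x)^{-|\alpha|}\,t^{-(q+1)/2}.
\]
\item[(ii)] If moreover $\rho_0=1$ on $B_d(x)$, $d>0$, and $t$ is small enough, the same solutions satisfy
\[
\sup_\theta|\de_tf(t,x,\theta)|\ge c\,d^2\,t^{-5/2},\qquad|\nabla^3\rho(t,x)|\ge c|\beta|\,d^2\,t^{-2}.
\]
\item[(iii)] If $\beta\ne0$, the functions $\nabla^3\rho(1,\cdot)$, taken over all solutions, are not equicontinuous.
\item[(iv)] Let $K_n$ be the supremum of $\ell^n|\de_{x_1}^np_1|$ over all solutions as in Theorem \ref{thm:analytic} and all points with $t\le1$. Then $\limsup_{n\to\infty}(K_n/n!)^{1/n}>0$.
\end{itemize}
\end{thm}

These statements concern the worst datum in a class, and times $t\le1$. We do not locate the complex singularities of an individual solution, and we do not claim that the range $|\beta|<2$ for exponential decay is the largest possible.

\subsection{Summary of the Strategy}
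\begin{itemize}
\item[(i)] In \S\ref{sec:parab} we prove \eqref{eq:twosided}, and show that $U$ and $\ell$ vary slowly at the scale $\ell$.
\item[(ii)] In \S\ref{sec:deriv} we bound the derivatives of $u$ and $F_k$ in $(t,x)$, uniformly in $k$.
\item[(iii)] In \S\ref{sec:analytic} we insert these bounds into \eqref{eq:u} to get Theorem \ref{thm:density}. The resulting control of $\Delta u$ allows a maximum principle, which gives decay of $F_k$ in $k$. Lemma \ref{lem:bernstein} transfers the decay to all derivatives.
\item[(iv)] In \S\ref{sec:optimal} we show that, at a crowded point, $f$ is close to a solution of a linear heat equation. The lower bounds then follow from data oscillating at the scale $\ell$.
\end{itemize}
From now on, $f$ is a weak solution with $\rho_0\not\equiv1$.

\section{Strong Parabolicity}\label{sec:parab}

\subsection{Comparison with the heat flow}

\begin{prop}[Two-sided bound on $1-\rho$]\label{prop:compare}
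We have $u\asymp U$ on $(0,T)\times\TT^2$. Moreover,
\begin{equation}\label{eq:doubling}
U(2t,x)\le e^{C/\hat t}\,U(t,x)\qquad\text{for all }t>0 .
\end{equation}
\end{prop}

\begin{proof}
1. \textit{Barriers}: Let $A=|\beta|$ and, for $0<t\le4$ and $x\in\RR^2$, set
\[
\phi=A\sqrt{|x|^2+t}+A(6+8A)\sqrt t,\qquad K^\pm=Ge^{\pm\phi}.
\]
We have $|\nabla\phi|\le A$, $\Delta\phi\le2A/\sqrt t$ and $x\cdot\nabla\phi\ge A(|x|-\sqrt t)$. Hence
\[
\Lambda:=\de_t\phi-\Delta\phi+\frac xt\cdot\nabla\phi\ge\frac{A|x|}t+\frac{4A^2}{\sqrt t}\ge\frac{A|x|}t+2A^2 .
\]
Since $(\de_t-\Delta)K^\pm=(\pm\Lambda-|\nabla\phi|^2)K^\pm$ and $|\nabla K^\pm|\le(\frac{|x|}{2t}+A)K^\pm$, we get
\begin{equation}\label{eq:barrier}
\pm(\de_t-\Delta)K^\pm\ge A|\nabla K^\pm| .
\end{equation}

\step{2}{Comparison} Let $t\le1$ and $0<\varepsilon<1$. Testing \eqref{eq:u} with the periodisation of $\varphi(s,y)=K^\pm(t+\varepsilon-s,x-y)$ gives
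\[
\frac{\mathrm d}{\mathrm ds}\int_{\RR^2}u\varphi\d y=\int_{\RR^2}u\,(\de_s\varphi+\Delta\varphi-\bb_0\cdot\nabla\varphi)\d y .
\]
By \eqref{eq:barrier}, this is nonpositive for $K^+$ and nonnegative for $K^-$. The kernels $K^\pm(\varepsilon)$ are approximate identities as $\varepsilon\to0$, so
\[
K^-(t)*u_0\le u(t)\le K^+(t)*u_0 .
\]

\step{3}{Periodisation} For $x\in[-\pi,\pi]^2$, $n\in\ZZ^2$ and $t\le2$,
\[
|x+2\pi n|^2-|x|^2\ge4\pi^2\sum_i(n_i^2-|n_i|),\qquad0\le\phi(t,x+2\pi n)\le C(1+|n|).
\]
Thus the periodisations of $K^+$, $K^-$ and $G$ are all comparable to $G(t,x)$ on this square. This proves both claims for $t\le1$. For $t\ge1$, start from time $t-1$ to get $u(t)\asymp e^\Delta u(t-1)\asymp\int_{\TT^2}u_0$. In the same way $U(t)\asymp\int_{\TT^2}u_0$.
\end{proof}

For $\beta=1$, the next lemma is due to Schulz \cite{S}, following \cite{AS}. We include a short proof valid for every $\beta$.

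\begin{lemma}[Smoothness]\label{lem:smooth}
We have $f\in C^\infty((0,T)\times\TT^3)$.
\end{lemma}

\begin{proof}
We work locally in $t>0$ and use the classical linear theory \cite{Li}. By Proposition \ref{prop:compare}, $u$ is bounded below, so $|\nabla F_k|\le2\|\nabla\sqrt f\|_{L^2_\theta}\in L^2$. Thus $F_k$ is a bounded energy solution of the uniformly parabolic equation \eqref{eq:Fdiv}. Since $u\bb_0$ is bounded, \eqref{eq:u} shows that $u$ is H\"older continuous and $\nabla u\in L^q$ for all finite $q$. By the De Giorgi--Nash theorem, every $F_k$ is H\"older continuous.

The Schauder theory in divergence form, applied to \eqref{eq:u} and then to \eqref{eq:Fdiv}, shows that $\nabla u$ and every $\nabla F_k$ are H\"older continuous. Each further application of Schauder theory to the two equations, in this order, gains one order of parabolic H\"older regularity. Hence $u$ is smooth. Now \eqref{eq:main} is a linear uniformly parabolic equation for $f$ with smooth coefficients, so $f$ is smooth.
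\end{proof}

\subsection{The intrinsic scales}
Besides $\ell$, we need a length $r$ on which $U$ is nearly constant. We define it by
\[
r(z)^2=\max\{\hat t/L(z),\ \hat t^2\},\qquad\text{so that}\quad\hat t^2\le r^2\le\hat t .
\]

\begin{lemma}[Slow variation]\label{lem:scales}
There is $\kappa\in(0,\frac12)$ such that, for all $z=(t,x)$ with $t>0$:
\begin{itemize}
\item[(i)] on $Q_{\kappa r(z)}(z)$ we have $\frac12U(z)\le U\le2U(z)$ and $r\asymp r(z)$;
\item[(ii)] $c\sqrt U\,r\le\ell\le Cr$, and $\ell\le\sqrt U L\,r$ if $t\le1$;
\item[(iii)] $|\ell(t,x)-\ell(t,y)|\le C|x-y|$ for all $y$, and $0\le\de_t\log\tau\le C\hat t^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m(z)$ be the mean of $|x-y|^2/4t$ for the probability measure $G(t,x-y)u_0(y)\d y/U(z)$ on $\RR^2$. Differentiation under the integral and Jensen's inequality give
\begin{equation}\label{eq:m}
t\,\de_t\log U=m-1,\qquad t|\nabla\log U|^2\le m,\qquad e^{m/2}\le\frac{2U(2t,x)}{U(t,x)} .
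\end{equation}
Hence $m\le2L$, which gives a form of Hamilton's gradient estimate \cite{Ha}. Also $m\le C/\hat t$, by \eqref{eq:doubling}. Therefore
\[
|\de_t\log U|+|\nabla\log U|^2\le Cr^{-2}.
\]
Follow a segment from $z$ inside $Q_{\kappa r(z)}(z)$. As long as $U/U(z)\in[\frac12,2]$ we have $r\asymp r(z)$, so $\log U$ changes by at most $C\kappa$. This proves (i) for small $\kappa$.

By (i), $\tau\ge\frac12\kappa^2r^2U$, which gives the lower bound in (ii). By \eqref{eq:m}, $tU$ is nondecreasing in $t$. Thus
\[
\tau(z)\le\int_0^t\min\{1,tU(z)/s\}\d s=tU(z)L(z).
\]
For $t\le1$ this yields $\ell\le\sqrt ULr\le Cr$. For $t\ge1$ we have $\ell\le1=r$.

Finally, splitting the integral at $s=\tau$ and using H\"older's inequality,
\begin{equation}\label{eq:split}
\int_0^tU(s,x)^{3/4}s^{-1/2}\d s\le2\sqrt\tau+\tau^{3/4}\Big(\int_\tau^\infty s^{-2}\d s\Big)^{1/4}=3\sqrt\tau .
\end{equation}
Since $|\nabla U|\le U\sqrt{2L/t}\le CU^{3/4}t^{-1/2}$, we obtain $|\nabla\tau|\le C\sqrt\tau$, so $\ell$ is Lipschitz in $x$. The last claim follows from $\de_t\log\tau\le U/\ell^2\le Cr^{-2}$.
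\end{proof}

\section{Derivative Estimates for the Angular Modes}\label{sec:deriv}

The aim of this section is to prove the following estimates.

\begin{prop}[Analyticity in each variable]\label{prop:separate}
For all $n\ge0$, $k\in\ZZ$ and $i=1,2$,
\[
|\de_{x_i}^nF_k|+\frac{|\de_{x_i}^nu|}U\le C^{n+1}n!\,\ell^{-n},\qquad|\de_t^nF_k|+\frac{|\de_t^nu|}U\le C^{n+1}n!\,\hat t^{-2n}.
\]
\end{prop}

\subsection{Linear estimates on intrinsic cylinders}
For $z=(t,x)$ and $0<h<\ell(z)/2$, let $I_h(z)\subset(0,t]$ be the interval with right endpoint $t$ such that
\[
\int_{I_h(z)}U(s,x)\d s=4h^2 .
\]
It contains $[t-4h^2,t]$, since $U\le1$.

\begin{lemma}[Intrinsic Schauder estimates]\label{lem:linear}
There is $\kappa_1>0$ such that, if $0<h\le\kappa_1\ell(z)$ and $I=I_h(z)$, then
\begin{equation}\label{eq:cyl}
|\ell(s,y)-\ell(z)|\le Ch,\qquad U(s,y)\asymp U(s,x)\qquad\text{for }(s,y)\in I\times B_{2h}(x).
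\end{equation}
Moreover, for all smooth $g,w$ and all $k\in\ZZ$,
\begin{align}
\|g(t)\|_{\frac52;x,h}&\le C\sup_{s\in I}\Big(\|g(s)\|_{0;x,2h}+\frac{h^2\,\|(\de_t+k^2-u\Delta)g(s)\|_{\frac12;x,2h}}{U(s,x)}\Big),\label{eq:ling}\\
\frac{\|w(t)\|_{\frac52;x,h}}{U(z)}&\le C\sup_{s\in I}\frac{\|w(s)\|_{0;x,2h}+h^2\|(\de_t-\Delta)w(s)\|_{\frac12;x,2h}}{U(s,x)} .\label{eq:linw}
\end{align}
\end{lemma}

\begin{proof}
On $I$, the function $\sqrt{\tau(\cdot,x)}$ varies by at most $2h$. Together with Lemma \ref{lem:scales}(iii), this gives the first part of \eqref{eq:cyl}. For small $\kappa_1$ and $s\in I$ it follows that $\ell(s,x)\ge\ell(z)/2$, and then $4h\le\kappa r(s,x)$ by Lemma \ref{lem:scales}(ii). Hence $u\asymp U\asymp U(s,x)$ on $Q_{4h}(s,x)$, which proves the rest of \eqref{eq:cyl}. Lemma \ref{lem:heat}(i), applied to \eqref{eq:u} on this cylinder, gives
\begin{equation}\label{eq:coef}
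\|u(s)\|_{\frac12;x,2h}\le CU(s,x)\qquad(s\in I).
\end{equation}
Now map $I\times B_{2h}(x)$ onto $Q_1$ by
\[
s'=-\frac1{4h^2}\int_s^tU(\sigma,x)\d\sigma,\qquad y'=\frac{y-x}{2h}.
\]
The function $e^{-k^2(t-s)}g$ satisfies the equation of Lemma \ref{lem:brandt} with
\[
A=\frac{u(s,y)}{U(s,x)},\qquad R=\frac{4h^2e^{-k^2(t-s)}}{U(s,x)}\,(\de_t+k^2-u\Delta)g .
\]
Here $A\ge c$, and \eqref{eq:coef} bounds its H\"older norm. The exponential is at most one and independent of $y$, so \eqref{eq:ling} follows. For \eqref{eq:linw}, use Lemma \ref{lem:brandt} with $A=1$ on the ordinary cylinder $Q_{2h}(z)$, where $U\asymp U(z)$.
\end{proof}

\subsection{Induction on the order of the derivative}

\begin{proof}[Proof of Proposition \ref{prop:separate}]
We may assume that $T<\infty$, that $f$ is smooth on $[0,T]\times\TT^3$, and that $u_0>0$. Indeed, this holds for $f(t_0+\cdot)$, $t_0>0$, on a slightly shorter interval. By Proposition \ref{prop:compare}, the heat flow associated with the shifted solution satisfies $e^{s\Delta}u(t_0)\asymp u(t_0+s)\asymp U(t_0+s)$. The general case then follows by letting $t_0\to0$.

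\step{1}{Weighted norms} We treat two cases together:
\begin{align*}
\text{(space)}\qquad&\de=\de_{x_i},&\zeta&=\ell,&h_n&=\kappa_2\,\ell/(n+1);\\
\text{(time)}\qquad&\de=\de_t,&\zeta&=\hat t^2,&h_n&=\kappa_2\,\hat t\,\sqrt{U/(n+1)} .
\end{align*}
We can fix $\kappa_2\in(0,1)$ so that $h_n\le\kappa_1\ell$ and, uniformly in $n$ and $z$,
\begin{equation}\label{eq:weights}
h_n\asymp h_n(z),\qquad\zeta^j\asymp\zeta(z)^j\quad(0\le j\le n)\qquad\text{on }I_{h_n(z)}(z)\times B_{2h_n(z)}(x).
\end{equation}
In the space case, \eqref{eq:cyl} gives $|\ell/\ell(z)-1|\le C\kappa_2/(n+1)$ on this set. In the time case, $h_n\le C\kappa_2\ell$ by Lemma \ref{lem:scales}(ii). By Lemma \ref{lem:scales}(i), the time interval has length at most $8\kappa_2^2\hat t^2/(n+1)$, and the set lies in $Q_{\kappa r(z)}(z)$. Both times \eqref{eq:weights} follows.

Define
\[
X_{n,\gamma}=\sup_{z,k}\frac{\zeta(z)^n}{n!}\|\de^nF_k(t)\|_{\gamma;x,h_n(z)},\qquad Y_{n,\gamma}=\sup_z\frac{\zeta(z)^n}{n!\,U(z)}\|\de^nu(t)\|_{\gamma;x,h_n(z)} .
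\]
These are finite by the preliminary reduction. Put $Z_{n,\gamma}=X_{n,\gamma}+Y_{n,\gamma}$ and
\[
A_n=Z_{n,0},\qquad M_n=Z_{n,\frac52},\qquad S_n=\sum_{j=1}^{n-1}M_jM_{n-j},\qquad P_n=M_n+\sum_{j=0}^nM_jM_{n-j}.
\]
By \eqref{eq:holder}, \eqref{eq:cyl} and \eqref{eq:weights},
\begin{equation}\label{eq:interp}
Z_{n,\gamma}\le CA_n^{1-2\gamma/5}M_n^{2\gamma/5},\qquad A_n\asymp\sup_{z,k}\frac{\zeta^n}{n!}\Big(|\de^nF_k|+\frac{|\de^nu|}U\Big).
\end{equation}
Let $h=h_n(z)$, $s\in I_h(z)$ and $0\le j\le n$. Since $h_j\ge h_n\ge ch$ on $\{s\}\times B_{2h}(x)$, covering this ball by balls of radius $ch$ gives
\begin{equation}\label{eq:cover}
\frac{\zeta(z)^j}{j!}\|\de^jF_k(s)\|_{\gamma;x,2h}\le CX_{j,\gamma},\qquad\frac{\zeta(z)^j}{j!}\|\de^ju(s)\|_{\gamma;x,2h}\le CU(s,x)Y_{j,\gamma}.
\end{equation}
The first bound also holds with $\bb_k$ in place of $F_k$.

\step{2}{The case $n=0$} We know that $A_0\le C$. Apply \eqref{eq:linw} to \eqref{eq:u} and \eqref{eq:ling} to \eqref{eq:F}, with $h=h_0(z)\le1$. Using \eqref{eq:holder}, \eqref{eq:cover} and \eqref{eq:interp}, we obtain
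\begin{align*}
Y_{0,\frac52}&\le C(1+Z_{0,\frac32})\le C(1+M_0^{3/5}),\\
X_{0,\frac52}&\le C(1+X_{0,\frac12}Y_{0,\frac52}+Z_{0,\frac32})\le C(1+M_0^{4/5}).
\end{align*}
As $M_0$ is finite, it follows that $M_0\le C$.

\step{3}{From $A_n$ to $M_n$} For $n\ge1$,
\begin{align*}
(\de_t-\Delta)\de^nu&=\dv\de^n(u\bb_0),\\
(\de_t+k^2-u\Delta)\de^nF_k&=\sum_{j=1}^n\binom nj\de^ju\,\Delta\de^{n-j}F_k-\de^n(F_k\Delta u)-\dv\de^n(u\bb_k).
\end{align*}
Apply Lemma \ref{lem:linear} with $h=h_n(z)$, multiply by $\zeta(z)^n/n!$, expand by the Leibniz rule, and use \eqref{eq:cover}. Every product has exactly one factor involving $u$, which cancels the denominator $U(s,x)$.

The products in which $\de$ falls on both factors contribute at most $CS_n$. The term $F_k\Delta\de^nu$ contributes at most $CM_0Y_{n,5/2}$. In each remaining term, the factor carrying $\de^n$ carries at most one further derivative, so the contribution is at most $CM_0Z_{n,3/2}$. Thus
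\[
Y_{n,\frac52}\le C(A_n+Z_{n,\frac32}+S_n),\qquad X_{n,\frac52}\le C(A_n+Z_{n,\frac32}+S_n+Y_{n,\frac52}).
\]
Insert the first inequality into the second, and absorb $Z_{n,3/2}\le CA_n^{2/5}M_n^{3/5}$ by Young's inequality. We get
\begin{equation}\label{eq:AtoM}
M_n\le C(A_n+S_n).
\end{equation}

\step{4}{From $M_n$ to $A_{n+1}$} We claim that, for $n\ge0$,
\begin{equation}\label{eq:MtoA}
A_{n+1}\le C(P_n+S_{n+1}).
\end{equation}
In the space case $\zeta/(n+1)=h_n/\kappa_2$, so \eqref{eq:interp} directly gives $A_{n+1}\le CM_n$.

In the time case, let $0<\varepsilon\le\kappa$ and $R^2=\varepsilon^2\zeta(z)/(n+1)$. The constants below do not depend on $\varepsilon$. On $Q_R(z)$, the functions $U$, $\zeta^n$ and $\zeta^{n+1}$ are comparable to their values at $z$. Variation of constants on $[t-R^2,t]$ shows that any smooth function $g$ of time satisfies
\[
|g'(t)|\le R^{-2}\sup|g|+2\sup|g'+k^2g|,
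\]
the suprema being over that interval. Take $g=\de_t^nF_k(\cdot,x)$. By \eqref{eq:F} and the Leibniz rule, at every point,
\[
\frac{\zeta^n}{n!}|(\de_t+k^2)\de_t^nF_k|\le C\frac U{h_n^2}P_n\le C\,\frac{n+1}\zeta P_n .
\]
Hence $\zeta^{n+1}|\de_t^{n+1}F_k|/(n+1)!\le C\varepsilon^{-2}P_n$ at $z$.

Next, apply Lemma \ref{lem:heat}(ii) on $Q_R(z)$ to $w=\de_t^nu$ and $H=\de_t^n(u\bb_0)$. After scaling, it reads
\[
|\de_tw(z)|\le C\sup_{Q_R(z)}\big(R^{-2}|w|+R^{-1}|H|+R|\de_tH|\big).
\]
Since $R\le\varepsilon$ and $A_0\le C$, the Leibniz rule gives, at $z$,
\[
\frac{\zeta^{n+1}|\de_t^{n+1}u|}{(n+1)!\,U}\le C\varepsilon^{-2}P_n+C\varepsilon(A_{n+1}+S_{n+1}).
\]
Take the supremum over $z$ and $k$, use \eqref{eq:interp}, and fix $\varepsilon$ small enough to absorb $A_{n+1}$. This proves \eqref{eq:MtoA}.

\step{5}{Conclusion} By \eqref{eq:AtoM} and \eqref{eq:MtoA}, $M_{n+1}\le C(P_n+S_{n+1})$. For $\eta>0$, the sums $\Sigma_N=\sum_{n=1}^NM_n\eta^n$ therefore satisfy
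\[
\Sigma_0=0,\qquad\Sigma_{N+1}\le C_*\eta(1+\Sigma_N)^2+C_*\Sigma_N^2,
\]
with $C_*=C_*(\beta)\ge1$. For $\eta=(4C_*)^{-2}$, induction gives $\Sigma_N\le(2C_*)^{-1}$ for all $N$. Thus $M_n\le\eta^{-n}$ for $n\ge1$, and the proposition follows.
\end{proof}

\subsection{Mixed derivatives}
For $z=(t,x)$, consider the box
\[
\mathcal B(z)=[t-c_1\hat t^2,t]\times\big(x+[-c_1\ell(z),c_1\ell(z)]^2\big).
\]
If $c_1\in(0,\frac12)$ is small, Lemma \ref{lem:scales} shows that $\hat t$, $\ell$ and $U$ are comparable on $\mathcal B(z)$ to their values at $z$. Map $\mathcal B(z)$ affinely onto $[-1,1]^3$. By Proposition \ref{prop:separate}, after decreasing $c_1$, the functions $F_k/C$ and $u/(CU(z))$ satisfy the hypotheses of Lemma \ref{lem:bernstein}. Hence, at $z$,
\begin{equation}\label{eq:mixed}
|\de_t^j\de_x^\alpha g|\le C^{1+j+|\alpha|}j!\,\alpha!\ \hat t^{-2j}\ell^{-|\alpha|}\sup_{\mathcal B(z)}|g|^{1/4}
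\end{equation}
for $g=F_k$ and $g=u/U(z)$, and likewise for $g=\rho-2\pi\bar f$. In particular, \eqref{eq:estp} holds.

\section{Proofs of Theorems \ref{thm:analytic} and \ref{thm:density}: Analyticity}\label{sec:analytic}

\subsection{The density}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Fix $z$, and let $U,L,r$ denote values at $z$. On $Q_{\kappa r}(z)$ we have $\ell\ge c\sqrt U\,r$, by Lemma \ref{lem:scales}. There, \eqref{eq:estp} gives $|\nabla^j(u\bb_0)|\le CU(\sqrt U\,r)^{-j}$ for $j\le3$. Rescale \eqref{eq:u} to $Q_1$ and apply Lemma \ref{lem:heat}(iii) with $\delta=\sqrt U$ and $M=CrU$. We find, at $z$,
\[
|\nabla u|\le C\Big(\frac Ur+UL\Big),\qquad|\nabla^2u|\le C\Big(\frac U{r^2}+\frac{\sqrt U}r\Big),\qquad|\nabla^3u|\le C\Big(\frac U{r^3}+\frac1{r^2}\Big).
\]
Use $r\ge\hat t$ in the very last term, and $r^2\ge\hat t/L$ in all the others.
\end{proof}

\subsection{Decay of the angular modes}
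The next proof uses exponential weights in the index of the mode, in the spirit of Davies' method \cite{Da}.

\begin{lemma}[Decay in $k$]\label{lem:modes}
With the convention $0^0=1$, we have
\[
|F_k(t,x)|\le C\omega_k(t),\qquad\omega_k(t):=e^{-k^2\hat t/16}+|k|^{-|k|/4}.
\]
\end{lemma}

\begin{proof}
Fix $t$ and $k$. We may assume that $k^2\hat t$ exceeds a large constant, so that $|k|$ is large too. On $[t-\hat t/2,t]\times\TT^2$, set
\[
w_j=|k|^{-|j-k|},\qquad E=\sum_{j\in\ZZ}w_j|F_j|^2\le3,\qquad D=\sum_{j\in\ZZ}w_j|\nabla F_j|^2 .
\]
Since $w_{j\pm1}\le|k|w_j$, we have $\sum w_j|\bb_j|^2\le C|k|E$ and $\sum w_j|\dv\bb_j|^2\le C|k|D$. By Theorem \ref{thm:density}, $|\Delta u|+|\nabla u|^2\le C/\hat t$. Thus \eqref{eq:F} gives
\begin{align*}
(\de_t-u\Delta)E+2\sum_jj^2w_j|F_j|^2&\le-2uD+Cu\sqrt{|k|DE}+C\big(|\Delta u|+\sqrt{|k|}\,|\nabla u|\big)E\\
&\le C\big(|k|+\hat t^{-1}\big)E\le\tfrac14k^2E .
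\end{align*}
The indices $|j|<|k|/2$ have total weight at most $2|k|^{-|k|/2}$. Hence
\[
2\sum_jj^2w_j|F_j|^2\ge\tfrac12k^2\big(E-2|k|^{-|k|/2}\big),
\]
and so $(\de_t-u\Delta)E\le-\frac14k^2E+k^2|k|^{-|k|/2}$. By the maximum principle,
\[
|F_k(t)|^2\le E(t)\le3e^{-k^2\hat t/8}+4|k|^{-|k|/2}.\qedhere
\]
\end{proof}

Summing over $k$, we see in particular that $f\le C$ for $t\ge1$.

\subsection{Large times}

\begin{lemma}[Decay in time]\label{lem:decay}
If $|\beta|<2$, then $|\rho-2\pi\bar f|+\sup_{k\ne0}|F_k|\le Ce^{-ct}$.
\end{lemma}

\begin{proof}
We may assume that $t\ge1$ and $\bar f>0$. Then $f>0$ by the strong maximum principle.

\step{1}{The density} Let $\bar u=1-2\pi\bar f$. We use the entropy of \cite{BS}, in the form
\[
\mathcal H=\int_{\TT^3}f\log\frac f{\bar f}+\int_{\TT^2}u\log\frac u{\bar u},\qquad\text{and set}\qquad\mathcal D=\int_{\TT^2}\frac{|\nabla\rho|^2}{\rho u}+\int_{\TT^3}\frac{|\de_\theta f|^2}f .
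\]
The field $J=u\nabla f-f\nabla u$ satisfies $\int J\d\theta=\nabla\rho$ and $\int_{\TT^3}J\cdot\e=2\int_{\TT^2}\p\cdot\nabla\rho$. By the Cauchy--Schwarz inequality in $\theta$,
\[
\mathcal H'=-\int_{\TT^3}\Big(\frac{|J|^2}{uf}+\frac{|\de_\theta f|^2}f-\beta J\cdot\e\Big)\le-\mathcal D+2|\beta|\int_{\TT^2}|\p||\nabla\rho| .
\]
We have $\rho u\le\frac14$ and $|\p|^2\le(\int|\de_\theta f|\d\theta)^2\le\int|\de_\theta f|^2/f\d\theta$. Therefore $\mathcal D\ge4\int|\p||\nabla\rho|$, and $\mathcal H'\le-(1-|\beta|/2)\mathcal D$.

Write $f/\bar f=(2\pi f/\rho)\cdot(\rho/2\pi\bar f)$ in $\mathcal H$. The logarithmic Sobolev inequalities on $\TT$ (for $f$) and on $\TT^2$ (for $\rho$ and $u$) give $\mathcal H\le C\mathcal D$. Also $\mathcal H(1)\le C$, because $f(1)\le C$. Hence $\mathcal H\le Ce^{-ct}$, and $\|u-\bar u\|_{L^1}\le Ce^{-ct}$ by the Csisz\'ar--Kullback inequality. Interpolation with the uniform $C^3$ bound of Theorem \ref{thm:density} gives $\|u-\bar u\|_{C^2}\le Ce^{-ct}$.

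\step{2}{The other modes} By Step 1, the bounded function $g=f-\rho/2\pi$ satisfies
\[
\de_tg=u\Delta g-\beta u\,\e\cdot\nabla g+\de_\theta^2g-\de_t\rho/2\pi+O(e^{-ct}).
\]
It has zero mean in $\theta$. By the inequalities of Young and Wirtinger, $E=\int g^2\d\theta$ thus satisfies
\[
(\de_t-u\Delta)E\le-(2-\beta^2/2)E+Ce^{-ct}.
\]
The maximum principle gives $E\le Ce^{-ct}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
We have already proved \eqref{eq:twosided} and \eqref{eq:estp}. By Lemma \ref{lem:modes}, $|F_k|\le C\omega_k(t)^{1/2}$ on $\mathcal B(z)$. So \eqref{eq:mixed} gives
\begin{equation}\label{eq:modebound}
|\de_t^j\de_x^\alpha F_k|\le C^{1+j+|\alpha|}j!\,\alpha!\ \hat t^{-2j}\ell^{-|\alpha|}\,\omega_k(t)^{1/8}.
\end{equation}
Moreover,
\begin{equation}\label{eq:sum}
\omega_k(t)^{1/16}\le Ce^{-|k|\sqrt{\hat t}},\qquad\sum_k|k|^qe^{-|k|\sqrt{\hat t}}\le C^{q+1}q!\,\hat t^{-(q+1)/2}.
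\end{equation}
Summing the Fourier series of $f$ proves \eqref{eq:estf}, and hence real analyticity. Since $\omega_k(t)$ decays faster than any exponential in $k$, the function $f$ is entire in $\theta$.

If $|\beta|<2$, the geometric mean of Lemmas \ref{lem:modes} and \ref{lem:decay} bounds the $k$-th mode of $f-\bar f$ by $Ce^{-ct}\omega_k(t)^{1/4}$ on $\mathcal B(z)$. The last assertion follows from \eqref{eq:mixed} and \eqref{eq:sum} in the same way.
\end{proof}

\section{Proof of Theorem \ref{thm:optimal}: Optimality}\label{sec:optimal}

In this section $t\le1$, so that $\ell^2=\tau$. We write $o(1)$ for a quantity which tends to zero as $U(t,x)\to0$, uniformly with respect to the solution, the point $(t,x,\theta)$ and the mode $k$. The rate may depend on the orders of the derivatives involved. Unless other arguments are shown, $U,L,\tau,\ell$ are evaluated at $(t,x)$.

\subsection{The solution at a crowded point}
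Given $(t,x)$, define the \emph{number}
\[
a=\int_0^tu(s,x)\d s,\qquad\text{so that}\quad a\asymp\ell^2\quad\text{and}\quad a\le t .
\]

\begin{prop}[Crowded limit]\label{prop:crowded}
For all $\alpha$ and $q$, with $a$ held fixed under differentiation,
\begin{align}
\de_x^\alpha\big(F_k(t)-e^{-k^2t}e^{a\Delta}F_k(0)\big)(x)&=o(1)\,\ell^{-|\alpha|},\label{eq:crowdF}\\
\de_x^\alpha\de_\theta^q\big(f(t)-e^{a\Delta+t\de_\theta^2}f_0\big)(x,\theta)&=o(1)\,\ell^{-|\alpha|}t^{-(q+1)/2}.\label{eq:crowdf}
\end{align}
\end{prop}

\begin{proof}
1. \textit{The past of a crowded point}: Fix $\varepsilon\in(0,1)$ and let $\varepsilon\tau\le s\le t$. As $sU(s,x)$ is nondecreasing in $s$, we have
\[
U(s,x)\le(t/s)\,U,\qquad\tau\ge sU(s,x)\log(t/s).
\]
Use the first inequality if $t/s\le U^{-1/2}$, and the second otherwise. This gives
\begin{equation}\label{eq:past}
\sup_{\varepsilon\tau\le s\le t}U(s,x)\le\max\Big\{\sqrt U,\ \frac2{\varepsilon\log(1/U)}\Big\}=o(1).
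\end{equation}
By Theorem \ref{thm:density}, $|\nabla u(s,x)|\le CU(s,x)^{4/5}s^{-1/2}$. The integral of this over $(0,\varepsilon\tau)$ is at most $C\sqrt\varepsilon\,\ell$. Its integral over $(\varepsilon\tau,t)$ is $o(1)\ell$, by \eqref{eq:past} and \eqref{eq:split}. Since $\varepsilon$ is arbitrary,
\begin{equation}\label{eq:gradsmall}
\int_0^t|\nabla u(s,x)|\d s=o(1)\,\ell .
\end{equation}

\step{2}{Nearby points} Fix $R>0$. By Lemma \ref{lem:scales}(ii), $\ell\le\ell/r=o(1)$. Thus, once $U$ is small, Lemma \ref{lem:scales} gives $U(t,y)\le2U$ and $\ell(t,y)\le C_R\ell$ on $B_{R\ell}(x)$. We may then apply \eqref{eq:gradsmall} at every point of this ball, and integrate along segments. Uniformly for $y\in B_{R\ell}(x)$, we obtain
\begin{equation}\label{eq:errors}
\int_0^t\big(|\nabla u|+u\big)(s,y)\d s=o(1)\,\ell,\qquad\int_0^t|u(s,y)-u(s,x)|\d s=o(1)\,\ell^2 .
\end{equation}

\step{3}{Blow-up} Take any sequence of solutions, points and modes along which $U\to0$. The right-hand side of \eqref{eq:Fdiv} equals $\Delta(uF_k)-\dv(2F_k\nabla u+u\bb_k)$. Set
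\[
s'=\frac1a\int_0^su(\sigma,x)\d\sigma,\qquad y'=\frac{y-x}{\sqrt a},\qquad g(s',y')=e^{-k^2(t-s)}F_k(s,y).
\]
Then $|g|\le1$ and $\de_{s'}g-\Delta g=\Delta E_1+\dv E_2$ on $(0,1)\times\RR^2$, where
\[
|E_1|\le\frac{|u(s,y)-u(s,x)|}{u(s,x)},\qquad|E_2|\le C\sqrt a\ \frac{(|\nabla u|+u)(s,y)}{u(s,x)} .
\]
Since $\mathrm ds'=u(s,x)\d s/a$, the bounds \eqref{eq:errors} say that $E_1,E_2\to0$ in $L^1((0,1)\times B_R)$ for every $R$. The function $w=g-e^{s'\Delta}g(0)$ is bounded by $2$ and has zero initial value. Hence, for $\varphi\in C_c^\infty([0,1]\times\RR^2)$,
\[
\int w(1)\varphi(1)\d y'-\iint w\,(\de_{s'}+\Delta)\varphi\d y'\d s'\longrightarrow0 .
\]
Choose $\varphi=\chi(y'/R)\,e^{(1-s')\Delta}\varphi_1$, where $\chi,\varphi_1\in C_c^\infty(\RR^2)$ and $\chi=1$ near the origin. Then $\|(\de_{s'}+\Delta)\varphi\|_{L^1}\to0$ as $R\to\infty$. It follows that $w(1)\to0$ in distributions.

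By \eqref{eq:mixed} and Lemma \ref{lem:scales}(iii), each derivative of $w(1)$ is bounded on a fixed ball around the origin. So each derivative tends to zero at the origin, which is \eqref{eq:crowdF}.

\step{4}{Summation} By \eqref{eq:modebound} and \eqref{eq:sum}, the left-hand side of \eqref{eq:crowdF} is also bounded by $C_\alpha\ell^{-|\alpha|}e^{-2|k|\sqrt t}$. It is therefore $o(1)\,\ell^{-|\alpha|}e^{-|k|\sqrt t}$, and summing over $k$ gives \eqref{eq:crowdf}.
\end{proof}

\subsection{The length and time scales}

\begin{proof}[Proof of Theorem \ref{thm:optimal}(i)--(iii)]
1. \textit{Choice of the datum}: Let $N=\lceil1/\ell\rceil$, so that $aN^2\le C$. Define
\[
\psi(y)=\frac12+\frac12\cos\Big(N(y_1+y_2-x_1-x_2)+\frac\pi4\Big),\qquad\nu_t(\theta)=\frac1{2\pi}\sum_{k\ne0}e^{-k^2t+ik\theta}.
\]
The function $\frac1{2\pi}+\nu_t$ is the heat kernel of $\TT$. Hence it is positive, and $\sup_\theta|\nu_{2t}^{(q)}|$ is comparable to $t^{-(q+1)/2}$ for $t\le1$, with constants depending on $q$. The datum
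\[
f_0(y,\theta)=\rho_0(y)\Big(\frac1{2\pi}+\psi(y)\nu_t(\theta)\Big)
\]
is thus bounded and admissible, and its density is $\rho_0$.

For $|\varphi|\le1$, the Cauchy--Schwarz inequality and \eqref{eq:past} give
\[
|\de^\alpha e^{a\Delta}(u_0\varphi)(x)|\le C_\alpha a^{-|\alpha|/2}U(a,x)^{1/2}=o(1)\,\ell^{-|\alpha|}.
\]
So we may replace $\rho_0$ by $1$ when applying Proposition \ref{prop:crowded}. With $\Psi=e^{a\Delta}\psi$, we obtain
\begin{align}
\de_x^\alpha\de_\theta^q\big(f-\tfrac1{2\pi}\big)(t,x,\theta)&=\de^\alpha\Psi(x)\,\nu_{2t}^{(q)}(\theta)+o(1)\,\ell^{-|\alpha|}t^{-(q+1)/2},\label{eq:examplef}\\
\de_x^\alpha(p_1-ip_2)(t,x)&=e^{-2t}\de^\alpha\Psi(x)+o(1)\,\ell^{-|\alpha|}.\label{eq:examplep}
\end{align}
For $\alpha\ne0$ we have $|\de^\alpha\Psi(x)|=2^{-3/2}e^{-2aN^2}N^{|\alpha|}\ge c\,\ell^{-|\alpha|}$, while $\Psi(x)\ge\frac12$. This proves (i); when $\alpha=0$ and $q=0$, evaluate at $\theta=0$, where $\nu_{2t}=\sup|\nu_{2t}|$.

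\step{2}{Use of the equations} We have $\ell\ge c\sqrt U\,t$, by Lemma \ref{lem:scales}(ii). By Theorems \ref{thm:analytic} and \ref{thm:density}, equation \eqref{eq:main} and the $x_1$-derivative of \eqref{eq:u} give
\[
|\de_tf-u\Delta f|\le Ct^{-3/2},\qquad|\de_{x_1}\Delta u+\beta u\,\de_{x_1}\dv\p|\le C\sqrt U L\,t^{-3}.
\]
Note that $\Psi$ is real and $\Delta\Psi=2\de_{x_1}^2\Psi$. For small $U$, \eqref{eq:examplef} and \eqref{eq:examplep} therefore yield, at $(t,x)$,
\begin{equation}\label{eq:lower}
\sup_\theta|\de_tf|\ge c\,\frac U\tau\,t^{-1/2}-Ct^{-3/2},\qquad|\nabla^3\rho|\ge c|\beta|\frac U\tau-C\sqrt U L\,t^{-3}.
\end{equation}

\step{3}{Proof of (ii)} Suppose that $u_0=0$ on $B_d(x)$ and $t\le d^2/8$. Then $U\le e^{-d^2/4t}$. In \eqref{eq:m} we have $m(s,x)\ge d^2/4s$, so $\de_sU(s,x)\ge d^2U(s,x)/8t^2$ for $s\le t$. Integration gives $U/\tau\ge d^2/8t^2$, and (ii) follows from \eqref{eq:lower}.

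\step{4}{Proof of (iii)} Take $t=1$ and $\rho_0\equiv1-\varepsilon$, so that $U=\tau=\varepsilon$. As $\varepsilon\to0$, \eqref{eq:lower} keeps $\|\nabla^3\rho(1)\|_\infty$ away from zero, whereas $\|\nabla^2\rho(1)\|_\infty\to0$ by Theorem \ref{thm:density}. This is incompatible with equicontinuity of the third derivatives.
\end{proof}

\subsection{The factorial}
For the last statement we blow up a jump of the initial density. The limit is self-similar, and its profile cannot be continued to a complex zero of the diffusivity.

\begin{proof}[Proof of Theorem \ref{thm:optimal}(iv)]
Suppose that $(K_n/n!)^{1/n}\to0$.

\step{1}{Blow-up} Let $\mu\in[\frac14,\frac12]$ and $\delta\in(0,\frac12)$, to be chosen. Take a solution with
\[
u_0=\mu(1+\delta\operatorname{sgn}x_1)\quad\text{for }|x_1|<\pi,\qquad f_0=\frac1{2\pi}\Big(\rho_0+\frac14\cos\theta\Big).
\]
Then $p_1(0)=\frac18$ and $\ell^2\ge t/8$. Consider $(u,p_1)(\lambda^2t,\lambda x)$ as $\lambda\to0$. By \eqref{eq:estp}, the space derivatives of order $n$ of these functions are bounded by $C_nt^{-n/2}$ for $t\le\lambda^{-2}$. The rescaled equations then bound the first time derivatives of all these quantities locally. A subsequence therefore converges locally uniformly on $(0,\infty)\times\RR^2$, with all space derivatives, to a bounded solution $(v,g)$ of
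\begin{equation}\label{eq:limit}
\de_tv=\Delta v,\qquad\de_tg=\dv(v\nabla g-g\nabla v).
\end{equation}
The rescaled fluxes are bounded by $Ct^{-1/2}$, so the initial values pass to the limit in distributions. Thus $g(0)=\frac18$ and
\[
v=\mu V(x_1/\sqrt t),\qquad V(y)=1+\delta\operatorname{erf}(y/2).
\]
Moreover $|\de_{x_1}^ng(1,\cdot)|\le8^{n/2}K_n$, so $g(1,\cdot)$ is entire in $x_1$.

\step{2}{Self-similarity} Let $w$ be a bounded classical solution of the second equation of \eqref{eq:limit} with zero initial value. Interior estimates and scaling give $|\nabla w|\le Ct^{-1/2}\|w\|_\infty$, with $C$ independent of $\mu$ and $\delta$. Now
\[
\de_tw-\mu\Delta w=\dv\big((v-\mu)\nabla w-w\nabla v\big),\qquad|v-\mu|+\sqrt t\,|\nabla v|\le C\delta .
\]
Since $\int_0^t(t-s)^{-1/2}s^{-1/2}\d s=\pi$, Duhamel's formula gives $\|w\|_\infty\le C\delta\|w\|_\infty$. Fix $\delta$ so small that this forces $w=0$. The problem for $g$ is invariant under parabolic scaling and under translations in $x_2$. By the uniqueness just proved, $g=\Gamma(x_1/\sqrt t)$, where $\Gamma$ is entire and
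\[
\mu V\Gamma''+\tfrac y2\Gamma'-\mu V''\Gamma=0 .
\]

\step{3}{Contradiction} As $V''=-\frac y2V'$, the function $1-\mu V$ solves the same equation. The function $\Gamma$ is not a multiple of it, because $g(0)$ is a nonzero constant and $1-v(0)$ is not constant. So their Wronskian $W$ is a nonzero entire function, and $W'/W=-y/(2\mu V)$.

By Picard's theorem, the odd entire function $\operatorname{erf}$ takes the value $-1/\delta$: otherwise it would omit $1/\delta$ as well. Thus $V(y_0)=0$ for some $y_0\in\mathbb C\setminus\{0\}$, and $V'(y_0)\ne0$ since $V'$ is a Gaussian. The residue of $W'/W$ at $y_0$ is $-y_0/(2\mu V'(y_0))$, and it must be an integer. But $y_0$ does not depend on $\mu$, so this fails for all but finitely many $\mu\in[\frac14,\frac12]$.
\end{proof}

\appendix
\section{Proofs of Technical Lemmas}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:heat}]
Let $\chi$ be a smooth cut-off, equal to one on $Q_{3/4}$ and vanishing near the parabolic boundary of $Q_1$. Extend $\chi H$ by zero, and set
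\[
v(t)=\int_0^1\dv e^{s\Delta}(\chi H)(t-s)\d s\qquad(-1\le t\le0).
\]
Then $\|v\|\le C\|H\|$, and $w-v$ solves the heat equation on $Q_{3/4}$. Hence each derivative of $w-v$ is bounded on $Q_{1/2}$ by a multiple of $\|w\|+\|H\|$, and it suffices to estimate $v$.

For (i), use $\|\dv e^{s\Delta}g\|_{C^{1/2}}\le Cs^{-3/4}\|g\|_\infty$. For (ii), differentiate $\chi H$ under the integral. For (iii), place the $n$ derivatives either on the kernel or on $\chi H$, to get
\[
|\nabla^nv|\le CM\int_0^1\min\big\{s^{-(n+1)/2},\ s^{-1/2}\delta^{-n}\big\}\d s,
\]
and split the integral at $s=\delta^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bernstein}]
Fix two of the variables. In the third, the Taylor series at zero extends $g$ holomorphically to a neighbourhood of the disc of radius $2$, on which $|g|\le2$. Therefore $g(\cos\phi_1,\cos\phi_2,\cos\phi_3)$ extends, in each $\phi_i$ separately, to the strip $|\operatorname{Im}\phi_i|\le1$, with the same bound.

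Expand $g=\sum_mc_mT_{m_1}\otimes T_{m_2}\otimes T_{m_3}$ in Chebyshev polynomials, $T_n(\cos\phi)=\cos n\phi$. Shifting the contour in one variable at a time gives
\[
|c_m|\le C\min\{\delta,e^{-m_1},e^{-m_2},e^{-m_3}\}\le C\delta^{1/4}e^{-(m_1+m_2+m_3)/4}.
\]
The set $\mathcal E=\{\cos\phi:|\operatorname{Im}\phi|<\frac18\}$ is a complex neighbourhood of $[-1,1]$ on which $|T_n|\le e^{n/8}$. So the series defines a holomorphic function on $\mathcal E^3$, bounded by $C\delta^{1/4}$. Cauchy's estimates conclude the proof.
\end{proof}

\end{document}
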